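# A Noncommutative Iwasawa Main Conjecture at the Characteristic for Ordinary Motives over Function Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the noncommutative Iwasawa main conjecture at $p$ for motives over a global function field of characteristic $p$ that have good ordinary reduction at the places ramifying in the tower. The motive may have any dimension and any Tate twist, and the $p$-adic Lie tower may be infinitely wildly ramified. No assumption on $\mu$-invariants is made.

## 1. Introduction

The main conjecture of Coates, Fukaya, Kato, Sujatha and Venjakob [CFKSV], and its extension to motives in [FK], predict that a single noncommutative object interpolates all Artin twists of an $L$-function and is a characteristic element of a Selmer complex. Over finite fields of characteristic $p$, Witte [Wi1] proved an analogue for $\ell$-adic Lie coverings with $\ell\ne p$, and observed that his element has the wrong interpolation property for $\ell=p$. Burns [Bu] and Witte [Wi2] repaired this for $p$-adic étale sheaves. Such sheaves see only the slope zero part of a motive. We treat the whole motive, in ramified towers.

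Let $C$ be a connected smooth projective curve over $\mathbb F_p$ with function field $K$, and let $\Sigma$ be a finite set of places. Let $f\colon X\to C$ be a morphism from a smooth proper variety. Assume that $f$ is smooth over a dense open set containing $\Sigma$, and that the fibres $X_v$ for $v\in\Sigma$ are ordinary in the sense of [BK]. Fix $n\in\mathbb Z$, and let $s$ be the inverse of the geometric Frobenius in $\Gamma=\operatorname{Gal}(\mathbb F_{p^{p^\infty}}/\mathbb F_p)$.

For an Artin representation $\rho$ of $K$ that is unramified outside $\Sigma$, put
$$
\mathcal L(\rho,s)=\frac{L(X,\rho,p^{-n}s)}{p^{h\dim\rho}\,\mathcal E(\rho,s)}\prod_{v\in\Sigma}P_v(D_v^-\otimes\rho,s)\,P_v\big((D_v^+\otimes\rho)^\vee(1),s^{-1}\big).
$$
Here $D_v^+$ and $D_v^-$ are the parts of $H^*(X_v)(n)$ of negative and of non-negative slope, and $P_v$ denotes an Euler factor. The monomial $\mathcal E(\rho,s)$ is the explicit $\varepsilon$-factor (7.1), and
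$$
h=\sum_{i<n}\sum_j(-1)^{i+j}(n-i)\dim_{\mathbb F_p}H^j(X,\Omega^i)
$$
is the exponent in Milne's correcting factor [Mi]. Let $SC$ be the Selmer complex formed from the cohomology of $\mathbb Z_p(n)$ on $X$ along the tower, with Greenberg's local conditions at $\Sigma$ (Section 5).

**Theorem 1.1.** *Let $K_\infty/K$ be a $p$-adic Lie extension with group $\mathcal G$ that is unramified outside $\Sigma$ and contains the constant $\mathbb Z_p$-extension.*

1. *$SC$ is represented by a bounded complex of finitely generated free $\mathbb Z_p[[\mathcal G]]$-modules.*
2. *Bases can be chosen such that, for every Artin representation $\rho$ of $\mathcal G$, the twist of this complex by $\rho\otimes\mathbb Z_p[[\Gamma]]$ is generically acyclic with Reidemeister torsion $\mathcal L(\rho,s)$.*
3. *Suppose that the cohomology of $SC$ is torsion for the Ore set $S^*$ of [CFKSV]. This always holds if $\dim\mathcal G=1$. Then there is $\mathcal L_{\mathcal G}\in K_1(\mathbb Z_p[[\mathcal G]]_{S^*})$ with $d\mathcal L_{\mathcal G}=[SC]^{-1}$ and $\rho(\mathcal L_{\mathcal G})=\mathcal L(\rho,s)$ for all $\rho$.*

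Part (2) is the main conjecture in the determinantal form of [FK], and it needs no torsion hypothesis. Section 7 proves a more general statement, with $F$-gauges as coefficients and with any topologically finitely generated virtual pro-$p$ group. The prime $2$ is allowed.

The difficulty is wild ramification. For a finite layer with group $G$, the crystalline complexes are not perfect over $\mathbb Z_p[G]$, so Frobenius does not define a class in $K_1$. We attach to the layer a defect which measures the failure of the main conjecture, and show that it depends only on the henselisations at $\Sigma$ and is additive in filtrations there. Ordinarity then reduces its computation to constant coefficients on Katz–Gabber covers of $\mathbb P^1$. On these it is computed by the slope zero theorem and the functional equation.

Sections 2 and 3 recall $F$-gauges and torsion. Section 4 defines the defect and proves additivity. Section 5 introduces Selmer complexes, and Section 6 treats constant coefficients. The main results are in Section 7.

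The closest earlier results are the following.

- Trihan and Vauclair [TV] treat semistable abelian varieties in everywhere unramified towers, assuming $\mu=0$. Nguyen [Ng] considers uniform $F$-crystals, again in unramified towers.
- In ramified towers the results known to us are commutative. They concern constant ordinary abelian varieties [LLTT] and, under a hypothesis on $\mu$, ordinary semistable elliptic curves [TTT]. For elliptic curves our interpolation factor has the shape of Tan's [Ta].
- Special values of $F$-gauges without a group action are studied by Mondal [Mo].

The comparison of a divided Frobenius with a canonical map goes back to [Mi] and [KT]. The notion of nilpotence in Section 4 is that of [MNN].

We do not treat places of $\Sigma$ with bad or non-ordinary reduction. In particular, multiplicative places in $\Sigma$, which [TTT] allows, are not covered. We also do not prove the $S^*$-torsion property for $\dim\mathcal G>1$.

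## 2. $F$-Gauges

All schemes below are smooth over $\mathbb F_p$, or arise from smooth ones by localisation and henselisation. Let $D(Z)$ denote the $\infty$-category of $F$-gauges on $Z$, that is, of quasi-coherent complexes on the syntomification of $Z$. Write $R\Gamma(Z,-)$ for syntomic cohomology. If $M$ lives on a scheme to which $Z$ maps, then $\langle Z,M\rangle$ denotes the direct image of $M|_Z$ in $D(\operatorname{Spec}\mathbb F_p)$. We use the following standard facts; see [Bh, Chapters 3 and 4], [GL] and [BMS, §8].

**(G1)** $D(Z)$ is stable and symmetric monoidal, and satisfies étale descent. Direct images satisfy the projection formula for perfect objects, and commute with étale base change and henselisation. Smooth proper direct images preserve perfect objects and commute with base change.

**(G2)** Perfect complexes $\alpha$ of lisse $\mathbb Z_p$-sheaves give perfect $F$-gauges, and there are twists $\alpha\{n\}$. One has $R\Gamma(Z,\alpha\{n\})=R\Gamma(Z_{\text{ét}},\alpha\otimes\mathbb Z_p(n))$. Here $\mathbb Z_p(n)=W\Omega^n_{\log}[-n]$ for $n\ge0$, and $\mathbb Z_p(n)=0$ for $n<0$.

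**(G3)** An $F$-gauge $E$ on $\mathbb F_p$ is a $p$-complete graded complex $\mathrm{Fil}^\bullet E$ over $\mathbb Z_p[t,u]/(tu-p)$, where $t$ lowers and $u$ raises degrees by one. It comes with an identification of the completed colimits along $t$ and along $u$. Call this colimit $E^{cr}$. The two maps $\mathrm{can},\varphi\colon\mathrm{Fil}^0E\to E^{cr}$ satisfy $R\Gamma(\mathbb F_p,E)=\operatorname{fib}(\mathrm{can}-\varphi)$. The cones of $t$ are naturally complexes over $\mathbb F_p$. If $E$ is perfect, then each $\mathrm{Fil}^iE$ is perfect over $\mathbb Z_p$, and $t$ is an isomorphism in very negative degrees. For $E=\langle Z,\mathcal O\{n\}\rangle$ one obtains crystalline cohomology, the $n$-th step of its Nygaard filtration, and the divided Frobenius.

**(G4)** The cone of $t\colon\mathrm{Fil}^{i+1}\langle Z,M\rangle\to\mathrm{Fil}^i\langle Z,M\rangle$ is the cohomology of a quasi-coherent complex $\mathrm{gr}^i_NM$ on $Z$. This complex is compatible with direct images and étale base change. A perfect $M$ has Hodge pieces $\mathrm{gr}^j_HM$. They are perfect $\mathcal O_Z$-complexes, almost all zero; they commute with pull-back and vanish simultaneously only if $M=0$. The only Hodge piece of $\alpha\{n\}$ is $\alpha\otimes\mathcal O_Z$, for $j=-n$. For perfect $M$, the complex $\mathrm{gr}^i_NM$ has a natural finite filtration with graded pieces
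$$
\mathrm{gr}_H^{j-a}M\otimes\Omega^a_Z[-a],\qquad j\le i,\ a\ge0.
$$

For a place $v$ of $K$, let $O_v$ be the henselian local ring and $K_v$ its fraction field. Let $k_v$ be the residue field, of order $q_v=p^{d_v}$. By a *lattice* over a finite field $k$ we mean a continuous representation of $\operatorname{Gal}(\bar k/k)$ on a finite free $\mathbb Z_p$-module.

**Definition 2.1.** An object $M\in D(C)$ is *geometric* if it is a direct summand of $f_*\mathcal M$. Here $f\colon X\to C$ is a morphism from a smooth proper variety that is smooth over a dense open set containing $\Sigma$, and $\mathcal M\in D(X)$ is perfect.

Such an $M$ is perfect on a dense open set containing $\Sigma$. Let $r_n\in\mathbb Z$ be the rank of $\mathrm{gr}_H^{-n}M$ there, and put $r=\sum_{n\ge1}r_n$.

**Definition 2.2.** We call $M$ *ordinary at* $v\in\Sigma$ if there is an exact triangle
$$
M_v^+\to M|_{O_v}\to M_v^-
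$$
in which $M_v^+$ and $M_v^-$ are finite iterated extensions of objects $\alpha\{n\}[i]$. Here $\alpha$ is a lattice over $k_v$, with $n\ge1$ for $M_v^+$ and $n\le0$ for $M_v^-$.

We fix these data. Let $D_v^\pm$ be the virtual Weil representation $\sum(-1)^i\alpha(n)$ formed from the pieces of $M_v^\pm$. The geometric Frobenius $F_v$ acts on $\alpha(n)$ by $q_v^{-n}\alpha(F_v)$.

**Proposition 2.3.** *If the fibre $X_v$ is smooth and ordinary, then every direct summand of $f_*\mathcal O\{n\}$ is ordinary at $v$.*

*Proof.* Put $\alpha_i=R\Gamma(\overline{X}_v,\mathbb Z_p(i))$. By [BK, Proposition 7.3], these complexes are perfect, and the tautological map $\bigoplus_i\alpha_i\{-i\}\to(f_*\mathcal O)|_{k_v}$ is an isomorphism on Hodge pieces. Hence it is an isomorphism. By (G2) there are no non-zero maps between different twists over $k_v$. So the fibre of our summand $M$ has the form $\bigoplus_m\beta_m\{m\}$.

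We claim that $R\Gamma(O_v,N)=R\Gamma(k_v,N)$ for every perfect $N$ on $O_v$ with $\mathrm{gr}^j_HN=0$ for $j<0$. By (G4), $\mathrm{can}$ is an isomorphism for such $N$. Modulo $p$, the map $\varphi$ factors through $\mathrm{gr}^0_NN=\mathrm{gr}_H^0N$. Therefore $R\Gamma(O_v,N)/p$ is the fibre of $1-\bar\varphi$, where $\bar\varphi$ is a Frobenius-linear endomorphism of the perfect $O_v$-complex $\mathrm{gr}_H^0N$. Represent this complex by finite free modules. By Hensel's lemma, $1-\bar\varphi$ is bijective on their products with the maximal ideal. This proves the claim.

Let $m$ be maximal with $\beta_m\neq0$. By Nakayama's lemma the claim applies to $\beta_m^\vee\{-m\}\otimes M$. So the inclusion of $\beta_m\{m\}$ into the fibre lifts to $O_v$. Pass to the cone and repeat. The process ends with a perfect object whose fibre is zero, and this object vanishes by (G4). Finally, each $\beta_m$ is an iterated extension of shifted lattices. ∎

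## 3. Torsion and $L$-Functions

Let $G$ be a finite group, and put
$$
\Lambda_G=\mathbb Z_p[G][[\Gamma]],\qquad Q=\overline{\mathbb Q}_p\otimes_{\mathbb Q_p}\operatorname{Frac}\mathbb Z_p[[\Gamma]].
$$
The letter $\rho$ denotes a finite-dimensional $\overline{\mathbb Q}_p$-representation of $G$, and $A_\rho=(\rho\otimes A)_G$. We consider functions $\rho\mapsto Q^\times$ that are multiplicative in direct sums. The determinants of automorphisms of finitely generated projective $\Lambda_G$-modules form a subgroup $\mathcal U_G$, the image of $K_1(\Lambda_G)$. We write $\equiv$ for equality modulo $\mathcal U_G$.

Let $A$ be a perfect $\Lambda_G$-complex such that $A_\rho\otimes Q$ is acyclic for all $\rho$. Projective modules are determined by their characters, so $[A]=0$ in $K_0(\Lambda_G)$. Hence $A$ is represented by a bounded complex of finite free modules. A choice of bases gives a torsion $\tau(A,\rho)\in Q^\times$. We normalise it so that a map $a$ placed in degrees $0,1$ has torsion $\det(a_\rho)^{-1}$. Modulo $\mathcal U_G$, the torsion is independent of choices and multiplicative in exact triangles.

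Let $W$ be a $\Lambda_G$-complex that is perfect over $\mathbb Z_p$, and let $\sigma$ denote the action of $s$ on $W$. Put
$$
\lambda(W,\rho)=\prod_i\det\big(s-\sigma\mid H^i(W)_\rho\big)^{(-1)^i}.
$$

Let $\mathcal C$ be the category of $G$-equivariant $F$-gauges on $\mathbb F_p$. For $E\in\mathcal C$ put
$$
\operatorname{Iw}E=R\varprojlim_m R\Gamma(\mathbb F_{p^{p^m}},E)\in D(\Lambda_G),
$$
with the limit taken along corestriction. If $E$ is perfect, then $\operatorname{Iw}E$ is the fibre of $\mathrm{can}-s\varphi\colon\mathrm{Fil}^0E[[\Gamma]]\to E^{cr}[[\Gamma]]$. In this case $\mathrm{can}$ is rationally invertible, and we put
$$
L(E,\rho)=\prod_i\det\big(1-s\,\varphi\,\mathrm{can}^{-1}\mid H^i(E^{cr})_\rho\big)^{(-1)^{i+1}}.
$$
The cone of $\mathrm{can}$ has finite cohomology and so defines a virtual Brauer character $b_E$. Set
$$
h(E,\rho)=\frac1{|G|}\sum_{g\ p\text{-regular}}b_E(g)\operatorname{tr}\rho(g).
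$$
If $b_E$ comes from $P/pP$ with $P$ projective over $\mathbb Z_p[G]$, then $h(E,\rho)=\dim P_\rho$. The Cartan map has finite cokernel, so $h(E,\rho)$ is always rational. Fix a homomorphism $a\mapsto p^a$ from $\mathbb Q$ to $\overline{\mathbb Q}_p^\times$ extending the usual powers of $p$.

**Lemma 3.1.**

1. *If $W$ is perfect over $\mathbb Z_p[G]$, then it is perfect over $\Lambda_G$, and $\tau(W)\equiv\lambda(W)$.*
2. *Let $E\in\mathcal C$ be perfect. Suppose that all $\mathrm{Fil}^iE$ are perfect over $\mathbb Z_p[G]$ and all cones of $t$ are perfect over $\mathbb F_p[G]$. Then $\operatorname{Iw}E$ is perfect over $\Lambda_G$, and $\tau(\operatorname{Iw}E)\equiv p^{-h(E)}L(E)$.*

*Proof.* For (1), note that $W$ is the cone of $s-\sigma$ on $W[[\Gamma]]$.

For (2), the fibres of $\mathrm{can}-s\varphi$ and of $\mathrm{can}$ have the same terms, and the ratio of their torsions is $L(E)$. The cone of $\mathrm{can}$ is an iterated extension of shifts of modules $P/pP$ with $P$ projective. The fibre of $p\colon P\to P$ has torsion $p^{-\dim P_\rho}$, which gives the formula. ∎

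## 4. Null Objects and Models

Let $\mathcal P$ be the stable $\infty$-category of pairs $x=(E,\,W\to\operatorname{Iw}E)$ with $E\in\mathcal C$ and $W\in D(\Lambda_G)$. Put
$$
\operatorname{Sel}(x)=\operatorname{cone}(W\to\operatorname{Iw}E).
$$
A bounded complex of $\mathbb Z_p$-free finitely generated $G$-modules can be tensored with an object of $\mathcal P$, using the diagonal action.

Let $J$ be the fibre of the norm map $\mathbb Z_p\to\mathbb Z_p[G]$. Let $\nu_k\colon J^{\otimes k}\to\mathbb Z_p$ be the $k$-th tensor power of $J\to\mathbb Z_p$. Its cone $I_k$ is an iterated extension of the complexes $J^{\otimes i}\otimes\mathbb Z_p[G]$, and so is perfect over $\mathbb Z_p[G]$.

**Definition 4.1.** An object $x=(E,W)$ of $\mathcal P$ is

- *finite* if $E$ is perfect and $W$ is perfect over $\mathbb Z_p$;
- *good* if it is finite and $\operatorname{Sel}(x)$ is perfect over $\Lambda_G$;
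- *null* if $\nu_k\otimes x=0$ for some $k$.

A *model* of $e\in\mathcal P$ is a morphism $x\to e$ with $x$ finite and with null cone. The *defect* of a good object is
$$
\delta(x)=\frac{p^{-h(E)}L(E)}{\lambda(W)\,\tau(\operatorname{Sel}(x))}\pmod{\mathcal U_G}.
$$

The torsion is defined, since $\operatorname{Iw}E$ and $W$ are generically acyclic for finite $x$. If two terms of an exact triangle are good, so is the third, and $\delta$ is multiplicative.

Null objects are closed under shifts. They are also closed under extensions: if $\nu_k$ and $\nu_l$ kill the outer terms of a triangle, then $\nu_{k+l}$ kills the middle term. The map $\nu_1$ kills $x\otimes\mathbb Z_p[G]$. Hence $x\otimes I_k$ is null for every $x$.

**Lemma 4.2.** *A finite null object $x$ is good, and $\delta(x)\equiv1$.*

*Proof.* If $\nu_k\otimes x=0$, then $x$ is a retract of $x\otimes I_k$. Therefore $W$ and all $\mathrm{Fil}^iE$ are perfect over $\mathbb Z_p[G]$, and the cones of $t$ are perfect over $\mathbb F_p[G]$. Now apply Lemma 3.1. ∎

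The next proposition is the central formal step. The object $e$ in it need not be finite.

**Proposition 4.3.** *Let $e\in\mathcal P$ have a finite filtration with graded pieces $e_1,\dots,e_m$. Suppose that each $e_j$ has a good model $x_j$. Then every model $x$ of $e$ is good, and*
$$
\delta(x)\equiv\prod_j\delta(x_j).
$$

*Proof.* We use induction on $m$. For $m=0$ the object $x$ is null, and Lemma 4.2 applies.

Otherwise let $e_1\to e$ be the first step of the filtration. Let $z$ be the cone of $x\to e$, and choose $k$ with $\nu_k\otimes z=0$. Put $x_1'=J^{\otimes k}\otimes x_1$. The cone of $x_1'\to x_1$ is $I_k\otimes x_1$, which is finite and null. So $x_1'$ is a good model of $e_1$, and $\delta(x_1')\equiv\delta(x_1)$.

The composite $x_1'\to x_1\to e\to z$ factors through $\nu_k\otimes z$, and hence is zero. Thus $x_1'\to e$ lifts to $x$. The resulting commutative square induces a morphism
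$$
x''=\operatorname{cone}(x_1'\to x)\longrightarrow e/e_1.
$$
Its cone is the cone of a map between null objects, so $x''$ is a model of $e/e_1$. By induction $x''$ is good, with defect $\prod_{j\geq2}\delta(x_j)$. The triangle $x_1'\to x\to x''$ finishes the proof. ∎

## 5. Selmer Complexes

A *$G$-cover* $\pi\colon Y\to C$ is the normalisation of $C$ in a $G$-torsor over $K$. It may be disconnected. We work in either of the following situations.

- **(a)** $M$ is geometric and ordinary at $\Sigma$, and $\pi$ is étale outside $\Sigma$.
- **(b)** $M=\alpha\{n\}$ for a lattice $\alpha$ over a finite field contained in $K$, and the inertia groups of $\pi$ outside $\Sigma$ have order prime to $p$.

In both cases $\langle Y,M\rangle$ is perfect. In case (a) this holds because $X\times_CY$ is smooth and proper, and $\langle Y,M\rangle$ is a summand of $\langle X\times_CY,\mathcal M\rangle$ by (G1).

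Put $V=Y\setminus\pi^{-1}\Sigma$. For $v\in\Sigma$, let $Y_v=Y\times_C\operatorname{Spec}O_v$. Let $Y_v^\circ$ be its generic fibre and $y_v$ its reduced special fibre.

**Definition 5.1.** The *Selmer complex* of $M$ at level $G$ is
$$
SC_G=\operatorname{fib}\Big(\operatorname{Iw}\langle V,M\rangle\to\bigoplus_{v\in\Sigma}\operatorname{Iw}\langle Y_v^\circ,M_v^-\rangle\Big).
$$

For $N\in D(O_v)$ let $\Phi_v(N)$ be the fibre of $\langle Y_v,N\rangle\to\langle Y_v^\circ,N\rangle$. By (G1) we have excision:
$$
\operatorname{fib}\big(\langle Y,M\rangle\to\langle V,M\rangle\big)\cong\bigoplus_{v\in\Sigma}\Phi_v(M).\tag{5.1}
$$
Put
$$
E=\operatorname{fib}\Big(\langle Y,M\rangle\to\bigoplus_v\langle y_v,M_v^-\rangle\Big),\qquad
E_v=\operatorname{fib}\big(\langle Y_v,M\rangle\to\langle y_v,M_v^-\rangle\big),\qquad
W_v=\operatorname{Iw}\Phi_v(M_v^+).
$$
The triangles of Definition 2.2 and the isomorphism (5.1) give compatible maps $\Phi_v(M_v^+)\to E\to E_v$. We obtain objects
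$$
x(M)=\Big(E,\bigoplus_vW_v\Big),\qquad e_v(M)=(E_v,W_v)
$$
of $\mathcal P$, together with a morphism $x(M)\to\bigoplus_ve_v(M)$.

**Proposition 5.2.**

1. *The morphism $x(M)\to\bigoplus_{v\in\Sigma}e_v(M)$ is a model.*
2. *$\operatorname{Sel}(x(M))\cong SC_G$.*
3. *The object $e_v(M)$ has a finite filtration whose graded pieces are the objects $e_v(\alpha\{n\})[i]$, one for each piece $\alpha\{n\}[i]$ of $M_v^\pm$.*

*Proof.* (1) The gauge $E$ is perfect. To see that $W_v$ is perfect over $\mathbb Z_p$, consider a piece $\alpha\{n\}$ of $M_v^+$. For $n\geq2$ it contributes zero, by (G2). For $n=1$, the valuation identifies the syntomic cohomology of $\Phi_v(\alpha\{1\})$ with $R\Gamma(y_v,\alpha)[-2]$. Its Iwasawa limit is a shift of the cone of $1-sF$, where $F$ is an automorphism of a finite free $\mathbb Z_p$-module. This cone is perfect over $\mathbb Z_p$. So $x(M)$ is finite.

The cone of our morphism has second component zero. By (5.1), its first component is the cone of $\langle V,M\rangle\to\bigoplus_v\langle Y_v^\circ,M\rangle$. It suffices to show that $\nu_k$ kills both terms for large $k$.

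We have $J^{\otimes k}=A[-k]$ for a $\mathbb Z_p$-free $G$-module $A$. By (G2), the map $\nu_k$ of equivariant gauges on $V$ is a class in the equivariant étale cohomology group $H^k_G(V,A^\vee)$. The inertia groups on $V$ have order prime to $p$, so this group is computed on the curve $V/G$. It therefore vanishes for $k\ge4$. Thus $\nu_k\otimes M=0$ on $V$ and on each $Y_v^\circ$, and the projection formula gives the claim.

(2) The map $\operatorname{Iw}\langle Y_v,M_v^-\rangle\to\operatorname{Iw}\langle y_v,M_v^-\rangle$ is an isomorphism. Indeed, pieces with $n<0$ contribute zero on both sides, and for $n=0$ this is the henselian invariance of étale cohomology. Now map the triangle
$$
\bigoplus_v\operatorname{Iw}\Phi_v(M)\to\operatorname{Iw}\langle Y,M\rangle\to\operatorname{Iw}\langle V,M\rangle
$$
to the triangle
$$
\bigoplus_v\operatorname{Iw}\Phi_v(M_v^-)\to\bigoplus_v\operatorname{Iw}\langle Y_v,M_v^-\rangle\to\bigoplus_v\operatorname{Iw}\langle Y_v^\circ,M_v^-\rangle .
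$$
The fibres of the three maps are $\bigoplus_vW_v$, $\operatorname{Iw}E$ and $SC_G$.

(3) The object $e_v(M)$ is an extension of $e_v(M_v^-)$ by $e_v(M_v^+)$. These two objects depend exactly on $M_v^-$ and $M_v^+$, respectively. ∎

For a virtual Weil representation $D$ at $v$, put $P_v(D,s)=\det(1-s^{d_v}F_v\mid D^{I_v})$. Whenever $x(M)$ is good, define
$$
\kappa(M)(\rho)=\frac{L(\langle Y,M\rangle,\rho)}{\tau(SC_G,\rho)}\prod_{v\in\Sigma}P_v(D_v^-\otimes\rho,s)\,P_v\big((D_v^+\otimes\rho)^\vee(1),s^{-1}\big).
$$
We have $L(E,\rho)=L(\langle Y,M\rangle,\rho)\prod_vP_v(D_v^-\otimes\rho,s)$. Moreover, $\mathrm{can}$ is an isomorphism for $\langle y_v,M_v^-\rangle$, by (G4). Hence
$$
\delta(x(M))\equiv p^{-h(\langle Y,M\rangle)}\,\kappa(M)\prod_{v\in\Sigma}\eta_v(M)^{-1},\tag{5.2}
$$
where $\eta_v(M)=\lambda(W_v)\,P_v((D_v^+\otimes\rho)^\vee(1),s^{-1})$. The factor $\eta_v$ is local, and it is multiplicative in the pieces of $M_v^+$.

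## 6. Constant Coefficients

We need the following noncommutative form of the theorem of Emerton and Kisin [EK].

**Theorem 6.1** (Witte [Wi2]; see also Burns [Bu]). *Let $U$ be separated and of finite type over $\mathbb F_p$. Let $\mathcal F$ be a constructible $\mathbb Z_p[G]$-sheaf on $U$ with projective stalks. Then $R\Gamma_c(\overline U,\mathcal F)$ is perfect over $\mathbb Z_p[G]$. The ratio of the Euler product $L(\mathcal F,T)\in K_1(\mathbb Z_p[G][[T]])$ and the class $[1-TF\mid R\Gamma_c(\overline U,\mathcal F)]^{-1}$ lies in the image of $\varprojlim_kK_1(\mathbb Z/p^k[G][T])$.*

In particular, substituting $T=p^as^{\pm1}$ with $a\ge0$ turns this ratio into an element of $\mathcal U_G$.

For $D=\alpha(n)\otimes\rho$, let $L(D,s)$ be the Artin $L$-function on $C$. Let $L_\Sigma(D,s)$ be the same function without the factors at $\Sigma$. Define the monomial $\varepsilon(D,s)$ by the functional equation
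$$
L(D,s)=\varepsilon(D,s)\,L(D^\vee(1),s^{-1}).
$$

**Proposition 6.2.** *In situation (b), the object $x(\alpha\{n\})$ is good, and*
$$
\kappa(\alpha\{n\})(\rho)\equiv
\begin{cases}1&\text{if } n\le0,\\ \varepsilon(\alpha(n)\otimes\rho,s)&\text{if } n\ge1.\end{cases}
$$

*Proof.* Put $D=\alpha(n)\otimes\rho$. The crystalline trace formula gives $L(\langle Y,\alpha\{n\}\rangle,\rho)=L(D,s)$. The sheaf $\pi_*\alpha$ on $C\setminus\Sigma$ has projective stalks, since the inertia groups there have order prime to $p$. So Theorem 6.1 applies to it, and also to $\pi_*\alpha^\vee$.

Let $n\le0$. The numerator of $\kappa$ is $L_\Sigma(D,s)$. For $n=0$, the complex $SC_G$ is the fibre of $1-sF$ on $R\Gamma_c(\overline V,\alpha)[[\Gamma]]$. It is perfect, and Theorem 6.1 with $T=s$ gives $\tau(SC_G)\equiv L_\Sigma(D,s)$. For $n<0$ we have $SC_G=0$. In this case $T=p^{-n}s$ makes $1-TF$ invertible, so $L_\Sigma(D,s)\equiv1$.

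Let $n\ge1$. The numerator of $\kappa$ is $\varepsilon(D,s)L_\Sigma(D^\vee(1),s^{-1})$. For $n\ge2$ we have $SC_G=0$, and the second factor lies in $\mathcal U_G$ as before.

For $n=1$, Milne's duality [Mi, §1] and the Gysin sequence identify $R\Gamma(\overline V,\alpha\otimes\mathbb Z_p(1))$ with the $\mathbb Z_p$-dual of $B=R\Gamma_c(\overline V,\alpha^\vee)$, shifted by $[-2]$. This complex is perfect over $\mathbb Z_p[G]$, and $SC_G$ is the fibre of $1-sF$ on its base change to $\mathbb Z_p[[\Gamma]]$. Therefore $SC_G$ is perfect, and
$$
\tau(SC_G,\rho)\equiv\det(1-sF^{-1}\mid B_{\rho^\vee})^{-1}\equiv\det(1-s^{-1}F\mid B_{\rho^\vee})^{-1}.
$$
The second step holds because $-sF^{-1}$ is an automorphism of a perfect $\Lambda_G$-complex. By Theorem 6.1, the last expression is $\equiv L_\Sigma(D^\vee(1),s^{-1})$. ∎

We return to situation (a). For $v\in\Sigma$, a uniformiser identifies $O_v$ with the henselisation of $\mathbb P^1_{k_v}$ at $\infty$. By the theorem of Katz and Gabber [Ka, Theorem 1.4.1], the cover $Y_v$ extends to a $G$-cover
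$$
Y^v\to\mathbb P^1_{k_v}
$$
that is étale over $\mathbb G_m$ and tame at $0$. Together with the set $\{\infty\}$ and a gauge $\alpha\{n\}$, this cover is an instance of situation (b). Denote the associated object and functions by $x_v(\alpha,n)$, $\kappa_v(\alpha,n)$ and $h_v(\alpha,n)=h(\langle Y^v,\alpha\{n\}\rangle)$. Let $a_v(\rho)$ be the Artin conductor exponent at $v$.

**Corollary 6.3.** *The object $x_v(\alpha,n)$ is a good model of $e_v(\alpha\{n\})$. If $\alpha$ has rank $m$, then $h_v(\alpha,n)=m\,h_v(\mathbb Z_p,n)$, and*
$$
\frac{\kappa_v(\alpha,n)}{\kappa_v(\mathbb Z_p,n)^m}\equiv
\begin{cases}1&\text{if } n\le0,\\ \det\alpha(F_v)^{a_v(\rho)}&\text{if } n\ge1.\end{cases}
$$

*Proof.* The first assertion follows from Propositions 5.2 and 6.2. The second holds because the Hodge piece of $\alpha$ is a constant bundle of rank $m$.

For $n\geq1$, Proposition 6.2 and the Grothendieck–Ogg–Shafarevich formula show that the ratio is $\det\alpha(F_v)$ raised to the power
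$$
-2\dim\rho+a_v(\rho)+(\dim\rho-\dim\rho^{I_0}).
$$
Here $I_0$ is an inertia group above $0$. We have $\dim\rho^{I_0}=\dim\mathbb Z_p[G/I_0]_\rho$, and $\mathbb Z_p[G/I_0]$ is projective. Since $\det\alpha(F_v)\in\mathbb Z_p^\times$, all terms other than $a_v(\rho)$ contribute elements of $\mathcal U_G$. ∎

**Lemma 6.4.** *In situation (a), the function $L(M\otimes\rho,s):=L(\langle Y,M\rangle,\rho)$ does not depend on the finite group $G$ through which $\rho$ factors.*

*Proof.* Let $Y'\to Y$ correspond to a surjection $G'\to G$ with kernel $N$. Consider the map from $\mathrm{Fil}^i\langle Y,M\rangle[1/p]$ to the $N$-invariants of $\mathrm{Fil}^i\langle Y',M\rangle[1/p]$. By étale descent and excision, its cone is the direct sum of the corresponding cones for the $Y_v$.

These local cones are iterated extensions of local cones for the gauges $\alpha\{n\}$. By excision again, each of the latter is a summand of the cone for a Katz–Gabber cover. That cone vanishes, because the rational crystalline cohomology of a quotient curve is the space of invariants. ∎

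For $M=f_*\mathcal O\{n\}$, the trace formula gives $L(M\otimes\rho,s)=L(X,\rho,p^{-n}s)$.

## 7. The Iwasawa Main Conjecture

From now on $M$ is geometric and ordinary at all places of $\Sigma$. Write the functional equation of an Artin representation $\rho$, unramified outside $\Sigma$, as
$$
L(\rho,s)=\varepsilon_0(\rho)\,s^{e(\rho)}L(\rho^\vee,1/ps),\qquad e(\rho)=e(1)\dim\rho+\sum_{v\in\Sigma}d_va_v(\rho).
$$
Put
$$
\mathcal E(\rho,s)=\Big(\frac{\varepsilon_0(\rho)}{\varepsilon_0(1)^{\dim\rho}}\,s^{e(\rho)}\Big)^{r}\prod_{v\in\Sigma}\det(F_v\mid D_v^+)^{a_v(\rho)}.\tag{7.1}
$$
Let $h(M)$ be the alternating sum of the lengths of the cohomology groups of the cone of $\mathrm{can}$ on $\langle C,M\rangle$. Define
$$
\mathcal L(\rho,s)=\frac{L(M\otimes\rho,s)}{p^{h(M)\dim\rho}\,\mathcal E(\rho,s)}\prod_{v\in\Sigma}P_v(D_v^-\otimes\rho,s)\,P_v\big((D_v^+\otimes\rho)^\vee(1),s^{-1}\big).
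$$
For $M=f_*\mathcal O\{n\}$ this is the function of the introduction, by (G4). If $\psi$ is a character of $\Gamma$ of finite order, with value $\zeta$ on the geometric Frobenius, then
$$
\mathcal L(\rho\otimes\psi,s)=\mathcal L(\rho,\zeta s).\tag{7.2}
$$

**Lemma 7.1.** *In situation (a) there is an integer $c$ such that, for all $\rho$,*
$$
h(\langle Y,M\rangle,\rho)-\sum_nr_n\,h(\langle Y,\mathcal O\{n\}\rangle,\rho)=c\dim\rho.
$$

*Proof.* The class of the cone of $\mathrm{can}$ is the finite sum $\sum_{i<0}[R\Gamma(Y,\mathrm{gr}_N^i(M|_Y))]$. The complexes $\mathrm{gr}^i_N$ occurring here are coherent, since they are summands of proper direct images of coherent complexes.

The map $\pi^*\mathrm{gr}^i_NM\to\mathrm{gr}^i_N(M|_Y)$ is an isomorphism outside $\Sigma$. By (G4), the class of its cone is a multiple of $[\Omega^1_{Y/C}]$. The multiplicity depends only on the numbers $r_n$, and linearly so. The same is true of the rank of $\mathrm{gr}_N^iM$.

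Thus $M-\sum_nr_n\mathcal O\{n\}$ contributes the pull-back of a class of rank zero in $K_0(C)$. Such a class is a combination of closed points outside $\Sigma$. Each of these contributes a multiple of $[\mathbb F_p[G]]$. ∎

**Theorem 7.2.** *For every $G$-cover of $C$ that is étale outside $\Sigma$, the complex $SC_G$ is perfect over $\Lambda_G$, and $\tau(SC_G,\rho)\equiv\mathcal L(\rho,s)$.*

*Proof.* Let $\alpha_j\{n_j\}[i_j]$ run through the pieces of $M_v^\pm$, for all $v\in\Sigma$, and write $v_j$ for the corresponding place. By Propositions 5.2 and 4.3 and Corollary 6.3, the object $x(M)$ is good. In particular $SC_G$ is perfect. Moreover,
$$
\delta(x(M))\equiv\prod_j\delta\big(x_{v_j}(\alpha_j,n_j)\big)^{(-1)^{i_j}}.
$$
Insert (5.2) on both sides. The factors $\eta_v$ cancel, and we obtain
$$
p^{-h(\langle Y,M\rangle)}\kappa(M)\equiv\prod_j\Big(p^{-h_{v_j}(\alpha_j,n_j)}\kappa_{v_j}(\alpha_j,n_j)\Big)^{(-1)^{i_j}}.\tag{7.3}
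$$

The same formula holds for the gauge $\mathcal O\{n\}$ on $C$. Divide (7.3) by the product of these formulas raised to the powers $r_n$. For every $v$ and $n$, we have
$$
\sum_{v_j=v,\ n_j=n}(-1)^{i_j}\operatorname{rk}\alpha_j=r_n.
$$
By Corollary 6.3, the terms $h_v$ and $\kappa_v(\mathbb Z_p,n)$ therefore cancel. Lemma 7.1 and Proposition 6.2, the latter applied on $C$, now give
$$
\kappa(M)(\rho)\equiv p^{c\dim\rho}\prod_{n\ge1}\Big(\varepsilon_0(\rho)(p^{-n}s)^{e(\rho)}\Big)^{r_n}\prod_{n_j\ge1}\det\alpha_j(F_{v_j})^{(-1)^{i_j}a_{v_j}(\rho)}.
$$
Since $\varepsilon_0(1)$ is a power of $p$ up to sign, the formula for $e(\rho)$ turns this into
$$
\kappa(M)(\rho)\equiv p^{c'\dim\rho}\,\mathcal E(\rho,s)\tag{7.4}
$$
for some integer $c'$.

It remains to show that $c'=h(M)$. Let $G\to\overline G$ be a surjection with kernel $N$. Galois descent identifies $SC_{\overline G}$ with the derived $N$-invariants of $SC_G$. As $SC_G$ is perfect, the norm identifies these with the derived coinvariants. So the trace map induces an isomorphism
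$$
\Lambda_{\overline G}\otimes^{L}_{\Lambda_G}SC_G\cong SC_{\overline G}.\tag{7.5}
$$
Together with Lemma 6.4, this allows us to compute $\kappa(M)(1)$ with the trivial group.

For the trivial group every object is null, so $\delta(x(M))\equiv1$ by Lemma 4.2. The functions $\eta_v(M)$ and $\mathcal E(1,s)$ have valuation zero at the prime $(p)$ of $\mathbb Z_p[[\Gamma]]$. By (5.2), the valuation of $\kappa(M)(1)$ there is $h(M)$. Hence $c'=h(M)$, and (7.4) is the assertion. ∎

Now let $\mathcal G$ be a topologically finitely generated quotient of $\pi_1(C\setminus\Sigma)$ with an open pro-$p$ subgroup. Put $\Lambda=\mathbb Z_p[[\mathcal G\times\Gamma]]$. Let $\widetilde{SC}=R\varprojlim_GSC_G$, where $G$ runs through the finite quotients of $\mathcal G$.

**Theorem 7.3.** *The complex $\widetilde{SC}$ is represented by a bounded complex $P$ of finitely generated free $\Lambda$-modules, and $\Lambda_G\otimes_\Lambda P\cong SC_G$ for every $G$. The modules of $P$ have bases such that*
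$$
\tau(P,\rho)=\mathcal L(\rho,s)
$$
*for every Artin representation $\rho$ of $\mathcal G$.*

*Proof.* Choose a cofinal sequence of quotients $G$ with pro-$p$ kernels. The rings $\Lambda_G$ then all have the same semisimple quotient. Represent each $SC_G$ by a minimal complex of projective modules. A quasi-isomorphism between minimal complexes is an isomorphism. So by (7.5) these complexes form a system that is strictly compatible with base change. Its limit is a bounded complex of finitely generated projective $\Lambda$-modules; compare [FK, Proposition 1.6.5] and [Wi1, Proposition 3.7]. The class of the limit in $K_0(\Lambda)=K_0(\Lambda_G)$ vanishes. After adding contractible summands we obtain a non-zero free complex $P$.

Choose any bases of $P$. For each $G$, let $B_G$ be the set of $b\in\Lambda_G^\times$ such that
$$
\det(b_\rho)\,\tau(P,\rho)=\mathcal L(\rho,s)\quad\text{for all representations }\rho\text{ of }G.
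$$
The ring $\Lambda_G$ is semilocal, so $\Lambda_G^\times\to K_1(\Lambda_G)$ is surjective. Thus $B_G$ is non-empty by Theorem 7.2. It is closed in the compact group $\Lambda_G^\times$. By Lemma 6.4, the sets $B_G$ form an inverse system. Hence their limit contains an element $b\in\Lambda^\times$. Multiplying one basis vector by $b$ or by $b^{-1}$ gives the required bases. ∎

Suppose that the extension with group $\mathcal G$ contains the constant $\mathbb Z_p$-extension of $K$. There is then a natural homomorphism $\mathcal G\to\Gamma$. Let $SC$ be the specialisation of $\widetilde{SC}$ at $s=1$. It is the Selmer complex of $M$ over $\mathbb Z_p[[\mathcal G]]$.

**Corollary 7.4.** *Assertions (1) and (2) of Theorem 1.1 hold for $M$ and $\mathcal G$. If $\mathcal G$ is a $p$-adic Lie group, then (3) holds as well.*

*Proof.* Let $P'$ be the specialisation at $s=1$ of the based complex $P$. It represents $SC$, which proves (1).

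Fix $\rho$, and let $\psi$ and $\zeta$ be as in (7.2). The complex $P'_{\rho\otimes\psi}$ and the specialisation of $P_\rho$ at $s=\zeta$ both compute the Selmer complex of $M\otimes\rho\otimes\psi$. They are therefore acyclic for almost all $\psi$. For these $\psi$, Theorem 7.3 and (7.2) show that the torsion of $P'_{\rho\otimes\psi}$ is
$$
\mathcal L(\rho\otimes\psi,1)=\mathcal L(\rho,\zeta).
$$
Hence the twist of $P'$ by $\rho\otimes\mathbb Z_p[[\Gamma]]$ is generically acyclic. Its torsion agrees with $\mathcal L(\rho,s)$ at infinitely many roots of unity. By Weierstrass preparation the two are equal, which proves (2).

If $P'$ becomes acyclic over $\mathbb Z_p[[\mathcal G]]_{S^*}$, let $\mathcal L_{\mathcal G}$ be its torsion in $K_1$ of that ring. With the sign conventions of [Wi1], its boundary is $[SC]^{-1}$, and (2) gives its evaluations. If $\dim\mathcal G=1$, then the generic acyclicity in (2) says that the cohomology of $SC$ is torsion over the Iwasawa algebra of an open subgroup isomorphic to $\mathbb Z_p$. So it is $S^*$-torsion. ∎

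Theorem 1.1 is the case $M=f_*\mathcal O\{n\}$, which is ordinary at $\Sigma$ by Proposition 2.3. We close with the resulting congruences between $L$-functions.

**Corollary 7.5.** *Suppose that $\mathcal G$ is pro-$p$. Suppose also that the cohomology of $SC_G$, for the trivial group $G$, is finitely generated over $\mathbb Z_p$. Then for every Artin representation $\rho$ of $\mathcal G$, the function $\mathcal L(\rho,s)$ has Gauss norm one. In $\overline{\mathbb F}_p((s-1))$ its reduction equals that of $\mathcal L(1,s)^{\dim\rho}$.*

*Proof.* The reduction of a stable lattice in $\rho$ is an iterated extension of trivial representations. So the reduction of the based complex $P_\rho$ is filtered by $\dim\rho$ copies of the reduction of $P_1$. By hypothesis, the latter is acyclic over $\mathbb F_p((s-1))$. Now take torsions and apply Theorem 7.3. ∎

## References

[Bh] B. Bhatt, *Prismatic F-gauges*, lecture notes, Princeton, 2022.

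[BMS] B. Bhatt, M. Morrow and P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019).

[BK] S. Bloch and K. Kato, *p-adic étale cohomology*, Publ. Math. IHÉS 63 (1986).

[Bu] D. Burns, *On main conjectures of geometric Iwasawa theory and related conjectures*, preprint.

[CFKSV] J. Coates, T. Fukaya, K. Kato, R. Sujatha and O. Venjakob, *The GL₂ main conjecture for elliptic curves without complex multiplication*, Publ. Math. IHÉS 101 (2005).

[EK] M. Emerton and M. Kisin, *Unit L-functions and a conjecture of Katz*, Ann. of Math. 153 (2001).

[FK] T. Fukaya and K. Kato, *A formulation of conjectures on p-adic zeta functions in non-commutative Iwasawa theory*, Proc. St. Petersburg Math. Soc. XII (2006).

[GL] H. Guo and S. Li, *Frobenius height of prismatic cohomology with coefficients*, arXiv:2309.06663.

[KT] K. Kato and F. Trihan, *On the conjectures of Birch and Swinnerton-Dyer in characteristic p > 0*, Invent. Math. 153 (2003).

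[Ka] N. Katz, *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier 36 (1986).

[LLTT] K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan, *On the Iwasawa main conjecture of abelian varieties over function fields*, arXiv:1205.5945.

[MNN] A. Mathew, N. Naumann and J. Noel, *Nilpotence and descent in equivariant stable homotopy theory*, Adv. Math. 305 (2017).

[Mi] J. S. Milne, *Values of zeta functions of varieties over finite fields*, Amer. J. Math. 108 (1986).

[Mo] S. Mondal, *Zeta function of F-gauges and special values*, arXiv:2501.05027.

[Ng] T. T. Nguyen, *Tamagawa number conjecture for a p-adic family of uniform F-crystals*, arXiv:2009.13360.

[Ta] K.-S. Tan, *p-adic L-functions for elliptic curves over global function fields*, arXiv:2603.10576.

[TTT] K.-S. Tan, F. Trihan and K.-W. Tsoi, *Iwasawa main conjecture for ordinary semistable elliptic curves over global function fields*, arXiv:2603.11615.

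[TV] F. Trihan and D. Vauclair, *On the non commutative Iwasawa main conjecture for abelian varieties over function fields*, arXiv:1702.04620.

[Wi1] M. Witte, *On a noncommutative Iwasawa main conjecture for varieties over finite fields*, arXiv:1004.2481.

[Wi2] M. Witte, *Unit L-functions for étale sheaves of modules over noncommutative rings*, arXiv:1309.2493.
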